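\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\C{\mathscr C}\def\B{\mathscr B}\def\F{\mathscr F}\def\A{\mathscr A}
\def\K{\mathcal K}\def\G{\mathcal G}
\def\d{{\rm d}}\def\e{{\rm e}}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\title{\bf Harnack Inequalities for Functional SDEs with Delay in the Noise: a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a delay SDE whose diffusion matrix is an elliptic, real analytic function of $X(t),X(t-r),\dots,X(t-mr)$. Iterating the quadratic variation of this matrix defines a number $N\in\{m,m+1,\dots,\infty\}$. For $T>Nr$ the segment semigroup $P_T$ satisfies a Harnack inequality and is strong Feller, and its transition probabilities are equivalent. For $T<Nr$ there are two dense sets of initial data whose transition probabilities are mutually singular. As an application, convergence to an invariant measure holds in total variation if and only if $N<\infty$. A dimension-free log-Harnack inequality is also proved for triangular systems.
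\end{abstract}

\noindent AMS subject classification: 60H10, 34K50, 60J35.\\
Keywords: Harnack inequality, delay SDE, reconstruction property, strong Feller property, Riemannian foliation.

\section{Introduction}

Wang's Harnack inequality \cite{W97} and its logarithmic version are standard routes to the strong Feller property, heat kernels and ergodicity, see \cite{W13}. For the segment process of a delay equation, such inequalities were obtained by Es-Sarhir, von Renesse and Scheutzow \cite{ERS} for additive noise, and by Wang and Yuan \cite{WY} when the noise coefficient depends on the present state. An obstruction appears once this coefficient depends on the past. As observed by Scheutzow \cite{S}, see also \cite{RRG,HMS}, the quadratic variation of one segment may reveal the preceding segment, and so, step by step, the initial one. The transition probabilities are then mutually singular. The later theory of these equations therefore rests on substitutes, such as convergence in Wasserstein distances \cite{HMS,BS,KS20} and asymptotic log-Harnack inequalities \cite{BWY}.

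To our knowledge, there has been no criterion telling for which equations the obstruction is actually present. We give one for analytic diffusion matrices with commensurate delays. It turns out that reconstruction from quadratic variations is the only obstruction, and that the length of the past which it reaches is exactly the time at which the semigroup begins to regularize.

\medskip

Fix $r>0$ and an integer $m\ge1$. Put $r_0=mr$, and equip $\C=C([-r_0,0];\R^d)$ with the uniform norm. For a $d$-dimensional Brownian motion $B$, consider
\begin{equation}\label{1.1}
\d X(t)=b(X_t)\,\d t+\sigma\big(X(t),X(t-r),\dots,X(t-mr)\big)\,\d B(t),\qquad X_0=\xi\in\C,
\end{equation}
where $X_t(u)=X(t+u)$ for $u\in[-r_0,0]$. Our assumption is as follows.

\paragraph{(A)} \emph{There is a constant $K\ge1$ such that
\begin{enumerate}
\item[$(A1)$] $a:=\sigma\sigma^*$ is real analytic on $(\R^d)^{m+1}$, $K^{-1}I\le a\le KI$ and $\|\nabla a\|\le K$;
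\item[$(A2)$] $b:\C\to\R^d$ is continuous and bounded on bounded sets, and $\<\xi(0),b(\xi)\>\le K(1+\|\xi\|_\infty^2)$.
\end{enumerate}}

The equation then has a unique weak solution, which does not explode (see Subsection \ref{S2.1}). Its law depends on $\sigma$ only through $a$, so we take $\sigma=a^{1/2}$. Let $P_t(\xi,\cdot)$ be the law of $X_t$, and let $P_tf(\xi)=\E f(X_t)$ for $f\in\B_b(\C)$, the bounded Borel functions on $\C$.

To state the criterion, introduce variables $x_0,x_1,\dots\in\R^d$, where $x_k$ stands for $X(t-kr)$. For smooth functions of finitely many of them, define
\begin{equation}\label{1.2}
\Gamma(F,F')=\sum_{k\ge0}\<a_k\nabla_{x_k}F,\nabla_{x_k}F'\>,\qquad a_k:=a(x_k,\dots,x_{k+m}).
\end{equation}
This is the rate of the quadratic covariation of $F$ and $F'$ along the solution. Let $\A_0$ consist of the $md$ coordinates of $x_0,\dots,x_{m-1}$, and set
$$\A_{j+1}=\A_j\cup\{\Gamma(F,F'):F,F'\in\A_j\},\qquad \A=\bigcup_{j\ge0}\A_j.$$
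The \emph{depth} of the equation is
$$N:=\inf\{n:\ \text{every }F\in\A\text{ depends only on }x_0,\dots,x_{n-1}\}\in\{m,m+1,\dots,\infty\}.$$

\begin{thm}\label{T1.1} Assume {\bf (A)}.
\begin{enumerate}
\item[$(1)$] If $T>Nr$, then for any $\rho,\vv>0$ there is a constant $C$ such that
\begin{equation}\label{H}
P_Tf(\eta)\le C\,P_Tf(\xi)+\vv\|f\|_\infty,\qquad 0\le f\in\B_b(\C),\ \ \|\xi\|_\infty,\|\eta\|_\infty\le\rho.
\end{equation}
Consequently, $P_T$ is strong Feller and all the measures $P_T(\xi,\cdot)$, $\xi\in\C$, are equivalent.
\item[$(2)$] If $0<T<Nr$, there is a Borel set $A\subset\C$ such that both $\{P_T1_A=0\}$ and $\{P_T1_A=1\}$ are dense in $\C$.
\end{enumerate}
In particular, $P_T$ satisfies \eqref{H}, or is strong Feller, for some $T>0$ if and only if $N<\infty$.
\end{thm}

The Harnack inequality \eqref{H} is weaker than the log-Harnack inequality (apply the latter to $\e^{\lambda f}$) and than the Harnack inequality with a power, when their constants are bounded on bounded sets. By (2), none of the three can hold before time $Nr$. If $a$ contains no delay, then $N=m$ and we recover the threshold $T>r_0$ of \cite{ERS,WY}. The depth does not involve the drift.

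\medskip

The same number governs heat kernels and mixing. Write $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$. For the existence of invariant measures see \cite{BS}.

\begin{cor}\label{C1.2} Assume {\bf (A)}, and let $\mu$ be an invariant probability measure of $(P_t)_{t\ge0}$.
\begin{enumerate}
\item[$(1)$] Let $N<\infty$. Then $\mu$ is unique, $P_T$ has a strictly positive kernel w.r.t.\ $\mu$ for $T>Nr$, and $\|P_t(\xi,\cdot)-\mu\|_{TV}\to0$ as $t\to\infty$ for every $\xi$. The convergence is exponential if $P_tV\le c\,\e^{-\gamma t}V+c$ for all $t\ge0$, some $c,\gamma>0$ and some measurable $V\ge0$ with bounded sublevel sets.
\item[$(2)$] If $0<T<Nr$, then $P_T(\xi,\cdot)\perp\mu$ for $\mu$-a.e.\ $\xi$.
\end{enumerate}
Hence the stationary solution is $\beta$-mixing, i.e.\ $\int\|P_t(\xi,\cdot)-\mu\|_{TV}\,\mu(\d\xi)\to0$, if and only if $N<\infty$. When $N=\infty$ this integral equals $1$ for all $t>0$.
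\end{cor}

The next result helps to compute the depth.

\begin{prp}\label{P1.3} Assume $(A1)$.
\begin{enumerate}
\item[$(1)$] For $k\ge m$, we have $N\le k$ if and only if the finitely many functions in $\A_{(k-m)d+1}$ depend only on $x_0,\dots,x_{k-1}$.
\item[$(2)$] Let $\ell\ge1$ be the largest index such that $a$ depends on $x_\ell$. If at some point the $d$ quadratic forms $\partial a/\partial x_\ell^i$, $1\le i\le d$, have no common zero in $\R^d\setminus\{0\}$, then $N=\infty$.
\end{enumerate}
\end{prp}

The condition in (2) holds for generic $d$-tuples of quadratic forms. It also shows that if $d=1$, or more generally if $a$ is a multiple of the identity, then $N<\infty$ only when $a$ contains no delay. In general, however, the depth cannot be read off from which coordinates enter which entries of $a$. Here are two examples with $m=1$, which are verified in Section 3.

\paragraph{Example 1.} Let $d=2$, let $x^\perp$ be $x$ rotated by a right angle, and let
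$$a(x_0,x_1)=I+\frac{x_0^\perp\otimes x_0^\perp}{(1+|x_0|^2)(1+|x_1|^2)}.$$
The quadratic variation of every non-zero linear function of $X$ depends on the past, and yet $N=2$.

\paragraph{Example 2.} Let $d=3$, $x_k=(u_k,v_k,w_k)$, $|\theta|<2$ and
$$a(x_0,x_1)={\rm diag}\big(2+\sin(v_0+w_1),\ 2+\sin u_1,\ 2-\theta\sin u_0\big).$$
Then $N=3$ for $\theta=1$, because the quadratic variations of $v$ and $w$ at two different times compensate each other, while $N=\infty$ for $\theta\ne1$. So with $b(\xi)=-\xi(0)$ and $V=\|\cdot\|_\infty^2$, the equation is exponentially ergodic in total variation for $\theta=1$, and is not $\beta$-mixing for any other $\theta$.

\medskip

Theorem \ref{T1.1}(2) develops the idea of \cite{S,RRG}, and the main novelty is the converse (1). The construction of $\A$ resembles the observability test of Hermann and Krener \cite{HK}. Quadratic variations also serve as additional observations in filtering \cite{CKX}, and diffusions which project to a quotient are studied in \cite{ELL}.

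The theorem leaves some questions open. It says nothing about the single time $T=Nr$, non-analytic matrices or incommensurate delays. The constant in \eqref{H} is not explicit, and we do not know whether the log-Harnack inequality holds whenever $T>Nr$.

Section 2 contains the proof of Theorem \ref{T1.1}, and Section 3 those of Corollary \ref{C1.2} and Proposition \ref{P1.3}. In Section 4 we prove a dimension-free log-Harnack inequality for triangular systems.

\section{Proof of Theorem \ref{T1.1}}

Assertion (1) is proved in Subsections \ref{S2.1}--\ref{S2.5}, where $N<\infty$, and assertion (2) in Subsection \ref{S2.6}. We begin with the idea behind (1).

The couplings of \cite{ERS,WY} make two solutions meet and then stay together. Here two solutions which have met are separated again by their different pasts. Moreover, as Example 2 suggests, a discrepancy at one time may have to be compensated at another. We therefore fold the time axis: for $t$ in a short interval, we regard $X(t),X(t+r),X(t+2r),\dots$ as the blocks of one diffusion. The functions in $\A$ define a foliation of its state space, and the covariance across the leaves does not feel the initial segment. A change of the initial segment can thus be absorbed by a coupling which moves only along the leaves, and which is invisible in the final segment. We pass from $\eta$ to $\xi$ by finitely many such changes.

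For $n\ge1$ write
$$z=(x_0,\dots,x_{n-1}),\qquad y=(x_n,\dots,x_{n+m-1}),\qquad G_n(z,y)={\rm diag}(a_0,\dots,a_{n-1}),$$
so that $\Gamma(F,F')=\<G_n\nabla F,\nabla F'\>$ for functions of $z$. An \emph{input} is a bounded Borel function $y(\cdot)$ on a compact interval $I$. Let $Q^y_\zeta$ be the law on $C(I;\R^{nd})$ of the solution, started at $\zeta$, of
\begin{equation}\label{Z}
\d Z(t)=G_n(Z(t),y(t))^{1/2}\,\d W(t).
\end{equation}
Let $X^\xi$ be the strong solution of \eqref{1.1} with $b=0$. It is defined for every bounded Borel $\xi:[-r_0,0]\to\R^d$, and is continuous on $[0,\infty)$. For a path $X$ put
$${\bf z}(t)=\big(X(t),X(t-r),\dots,X(t-(N-1)r)\big).$$
The proof rests on three claims.

\paragraph{(i)} \emph{There is a closed set $\Sigma\subset\R^{Nd}$, covered by countably many submanifolds of codimension two, with the following property. Each point outside $\Sigma$ has a neighbourhood $O$ with an analytic diffeomorphism $\Phi=(p,v)$ onto a product of two open balls, such that on $O$ the variables $x_0,\dots,x_{m-1}$ are functions of $p$, and}
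\begin{equation}\label{g}
\nabla p(z)\,G_N(z,y)\,\nabla p(z)^*=g(p(z))\qquad\text{\emph{for all }}y,
\end{equation}
\emph{with an analytic matrix function $g$. We call $\Phi$ a chart. The second ball may be a point.}

\paragraph{(ii)} \emph{For any $\rho,\vv>0$ and any compact interval $J\subset((N-1)r,\infty)$, there is a compact set $\K\subset\R^{Nd}\setminus\Sigma$ such that $X^\eta$ satisfies}
$$\P\big({\bf z}(t)\in\K\ \text{\emph{for all }}t\in J\big)\ge1-\vv\qquad\text{\emph{whenever }}|\eta(0)|\le\rho.$$

\paragraph{(iii)} \emph{Fix a chart on $O$, a compact set $\K'\subset O$, $n\in\{N,N+1\}$ and $h,\rho,\kappa,\vv>0$. There is a constant $C$ for which the following holds. Let $y,y'$ be inputs on $[0,h]$ which agree on $[h/2,h]$. Let $\zeta,\zeta'\in\R^{nd}$ have the same first $N$ blocks, with $|\zeta-\zeta'|\le2\rho$. Call paths $\omega$ from $\zeta$ and $\omega'$ from $\zeta'$ matched if}
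$$\omega_k=\omega_k'\ \ (k<m),\qquad \omega(h)=\omega'(h),\qquad \|\omega_k-\omega'_k\|_\infty\le\kappa+|\zeta_k-\zeta'_k|\ \ (k<n).$$
\emph{Let $\psi,\psi'$ be measurable functions of the path with values in $[0,1]$. Suppose that $\psi(\omega)\le\psi'(\omega')$ for matched paths, and that $\psi(\omega)=0$ unless the first $N$ blocks of $\omega$ stay in $\K'$. Then}
$$Q^y_\zeta(\psi)\le C\,Q^{y'}_{\zeta'}(\psi')+\vv.$$

\subsection{Preliminaries}\label{S2.1}

We use two known facts.

\medskip\noindent{\bf (G)} (\cite[Theorem 1.2]{MPZ}.) Consider a driftless diffusion on $\R^\ell$ whose coefficient is bounded, uniformly elliptic, Borel in time and uniformly Lipschitz in space. Its transition density over a time span $t\le T$ lies between
$$c^{-1}t^{-\ell/2}\e^{-c|z-z'|^2/t}\qquad\text{and}\qquad c\,t^{-\ell/2}\e^{-|z-z'|^2/(ct)},$$
where $c$ depends only on $\ell$, $T$ and the bounds on the coefficient. In particular, for \eqref{Z} the constant does not depend on the input.

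\medskip\noindent{\bf (E)} Let $\nu$ and $\nu'$ be the laws of the solutions of an SDE with Lipschitz, possibly path dependent, coefficients, with the same initial data, driven by $W$ and by $W+\int_0^\cdot\phi\,\d t$ respectively, where $\phi$ is adapted. Then ${\rm Ent}(\nu'|\nu)\le\frac12\E\int|\phi|^2\d t$; see e.g.\ \cite[Appendix A]{BKS}. By splitting according to whether $\d\nu'/\d\nu\le C$, one also has
\begin{equation}\label{ent}
\nu'(\psi)\le C\nu(\psi)+\frac{{\rm Ent}(\nu'|\nu)+1}{\log C},\qquad 0\le\psi\le1,\ C>1.
\end{equation}

\medskip

We first remove the drift by the Girsanov theorem, as is done for the strong Feller property in \cite{Ba}. For $\xi\in\C$, let $R^\xi$ be the stochastic exponential of $\int\<\sigma^{-1}b(X^\xi_t),\d B(t)\>$, and let $\tau_k$ be the first time at which $|X^\xi|\ge k$. Under $R^\xi_{T\wedge\tau_k}\P$, the process $X^\xi$ solves \eqref{1.1} up to $T\wedge\tau_k$. By $(A2)$ and the It\^o formula, together with the Burkholder and Gronwall inequalities, the second moment of $\sup_{t\le T\wedge\tau_k}|X^\xi(t)|$ under this measure is at most $c(1+\|\xi\|_\infty^2)$, uniformly in $k$. Hence $\E R^\xi_T=1$. So \eqref{1.1} has a unique weak solution, whose law on $[0,T]$ is equivalent to that of $X^\xi$, and
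$$P_Tf(\xi)=\E[R_T^\xi f(X_T^\xi)].$$
If $\xi_k\to\xi$, then $X_T^{\xi_k}\to X_T^\xi$ and $R_T^{\xi_k}\to R_T^\xi$ in probability. By Scheff\'e's lemma the latter convergence holds in $L^1$, so $P_T$ is Feller.

Since $b$ is bounded on bounded sets, $\log R_T^\xi$ is bounded in probability under both $\P$ and $R^\xi_T\P$, uniformly in $\|\xi\|_\infty\le\rho$. Write $P_T^0f(\xi)=\E f(X^\xi_T)$. Then for each $\vv>0$ there is $C$ such that
$$P_Tf(\xi)\le CP_T^0f(\xi)+\vv,\qquad P_T^0f(\xi)\le CP_Tf(\xi)+\vv,\qquad 0\le f\le1,\ \|\xi\|_\infty\le\rho.$$
Inequalities of this type can be composed, by choosing each $\vv$ after the preceding $C$. So it suffices to prove \eqref{H} for $b=0$.

\medskip

Next we fold the time axis. Let $X=X^\xi$, $s\ge0$, $0<h\le r/2$, $n\ge1$ and $I=[s,s+h]$. We call $I+kr$ $(0\le k<n)$ the \emph{arcs}, and $[s+h,s+r]+kr$ $(0\le k<n-1)$ the \emph{gaps}. For $t\in I$ set
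$$Z(t)=\big(X(t+(n-1)r),\dots,X(t+r),X(t)\big),\qquad y(t)=\big(X(t-r),\dots,X(t-mr)\big),$$
and let $Y$ be the restriction of $X$ to the gaps. The input $y$ is $\F_s$-measurable.

\begin{lem}\label{L2.1} For every measurable $\Psi\ge0$,
$$\E[\Psi(Z,Y)\,|\,\F_s]=\int_{\R^{(n-1)d}}\d w\int Q^y_{(w,X(s))}(\d\omega)\int\Lambda(w,\omega(s+h);\d\gamma)\,\Psi(\omega,\gamma).$$
Here $\Lambda$ is a kernel whose total mass is at most a constant $C_0=C_0(d,m,n,r,K)$. It is carried by those $\gamma$ which join the blocks of $\omega$ into a continuous path. It depends on the past only through the values of $X$ at almost every time in $\bigcup_{i=1}^m([s+h,s+r]-ir)$.
\end{lem}

\begin{proof} Each arc and each gap is shorter than $r$. So, given the earlier pieces, $X$ solves on the next piece a Markovian SDE in which the delayed arguments are known functions of time. For an arc, these functions come from earlier arcs or from $y$. For a gap, they come from earlier gaps or from the intervals $[s+h,s+r]-ir$. The conditional law of $(Z,Y)$ is the composition of the corresponding kernels.

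A gap has length at least $r/2$, so by {\bf (G)} the value of $X$ at its right end has a uniformly bounded density. Thus the kernel of the gap can be written as $\int\d w_k\,\Lambda_k(w_k;\cdot)$, where $\Lambda_k(w_k;\cdot)$ has bounded mass and is carried by paths ending at $w_k$. The point $w_k$ is where the next arc starts.

Now fix all the $w_k$. The kernels of the arcs no longer involve the gaps. Their composition is $Q^y_{(w,X(s))}$, because \eqref{Z} can be solved block by block, from the last block to the first, with independent Brownian motions. The kernels $\Lambda_k$ involve the arcs only through $\omega(s+h)$, and we let $\Lambda$ be their composition. Tonelli's theorem gives the formula.
\end{proof}

\subsection{Proof of (i)}

Recall that the zero set of a non-zero analytic function on a connected analytic manifold is covered by countably many analytic hypersurfaces. Indeed, at each zero some partial derivative of the function vanishes and has non-zero differential.

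The members of $\A$ are analytic functions on $\R^{Nd}$. Let $q$ be the maximum over $z$ of the rank of $\{\d F(z):F\in\A\}$. Choose $F_1,\dots,F_q\in\A$ with
$$\alpha:=\d F_1\wedge\dots\wedge\d F_q\not\equiv0.$$
Let $U$ be the set of points near which $\alpha$ is the product of an analytic function and a nowhere vanishing analytic form $\tilde\alpha$. It is open and contains the dense open set $\{\alpha\ne0\}$. Put $\Sigma=\R^{Nd}\setminus U$.

Let $z\in\Sigma$, and let $k\ge1$ be the order to which $\alpha$ vanishes at $z$. Some derivative $u$ of order $k-1$ of a coefficient of $\alpha$ satisfies $u(z)=0$ and $\d u(z)\ne0$. Let $S$ be the connected component of the hypersurface $\{u=0,\ \d u\ne0\}$ which contains $z$. Only countably many $S$ arise in this way.

Suppose that all derivatives of $\alpha$ of order less than $k$ vanish on $S$. Using $u$ as a coordinate, we get $\alpha=u^k\tilde\alpha$ near $z$, with $\tilde\alpha$ analytic. Moreover $\tilde\alpha(z)\neq0$ by the definition of $k$. This contradicts $z\in\Sigma$. So one of these derivatives has a coefficient which is not identically zero on $S$ but vanishes at $z$. Hence $z$ lies on one of countably many hypersurfaces of $S$, and $\Sigma$ is covered as claimed.

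On $U$ the form $\tilde\alpha$ is decomposable, by continuity. Therefore the covectors $\lambda$ with $\lambda\wedge\tilde\alpha=0$ form an analytic bundle $\mathcal E$ of rank $q$. On $\{\alpha\ne0\}$ this bundle is spanned by $\d F_1,\dots,\d F_q$, and by the maximality of $q$ it contains $\d F$ for all $F\in\A$. By continuity, $\mathcal E$ satisfies the Frobenius condition and contains every $\d F$ on the whole of $U$. So each point of $U$ has analytic coordinates $(p,v)$, ranging over a product of balls, in which $\mathcal E$ is spanned by $\d p_1,\dots,\d p_q$. In these coordinates every $F\in\A$ is a function of $p$. This applies in particular to $x_0,\dots,x_{m-1}$.

Write $(F_1,\dots,F_q)=\varphi(p)$, and let $\tilde g(p,v,y)$ be the left side of \eqref{g}. Then
$$\nabla\varphi(p)\,\tilde g(p,v,y)\,\nabla\varphi(p)^*=\big(\Gamma(F_i,F_j)\big)_{i,j\le q}.$$
The entries on the right belong to $\A$, so they depend only on $p$. Since $\nabla\varphi$ is invertible on a dense set, $\tilde g$ depends only on $p$. \qed

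\subsection{Proof of (ii)}

If $Nd=1$, then $\Sigma$ is empty and the claim is clear. So let $\ell:=Nd\ge2$. For small $h\le\min\{r/2,1\}$, the interval $J-(N-1)r$ is covered by finitely many intervals $I'=[s+h/3,s+2h/3]$ with $s\ge0$. Since $\sigma$ is bounded, there is $\rho'$ such that, with probability at least $1-\vv/2$, the path $X^\eta$ is bounded by $\rho'$ at all the non-negative times involved. By Lemma \ref{L2.1} with $n=N$, for every measurable set $E$ of paths,
\begin{equation}\label{dom}
\P\big(Z\in E,\ X^\eta\text{ is bounded by }\rho'\big)\le c\,\sup_{\zeta,y}Q^y_\zeta(E).
\end{equation}

The set $\Sigma$ is covered by countably many compact sets $M_i$, each of which has, in suitable orthonormal coordinates, the form
$$M=\{(u,\varphi(u)):|u|\le c_1\},\qquad \varphi:\R^{\ell-2}\to\R^2\ \text{Lipschitz}.$$
We claim that for such a set
\begin{equation}\label{hit}
\pi_\kappa:=\sup_{\zeta,y}Q^y_\zeta\big({\rm dist}(Z(t),M)<\kappa\text{ for some }t\in I'\big)\to0\qquad\text{as }\kappa\to0.
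\end{equation}
Let $V=\{(u,u'):|u|\le c_1+1,\ |u'-\varphi(u)|\le\kappa\}$, whose volume is at most $c\kappa^2$. By the upper bound in {\bf (G)}, the expected time spent in $V$ during $[s+h/3,s+h]$ is at most $c\kappa^2$.

On the other hand, let ${\rm dist}(z,M)\le\kappa$ and $\kappa^2\le t\le h/3$. The part of $V$ within distance $c\sqrt t$ of $z$ has volume at least $c^{-1}\kappa^2t^{(\ell-2)/2}$. By the lower bound in {\bf (G)}, a path started at $z$ is in $V$ after time $t$ with probability at least $c^{-1}\kappa^2/t$. The strong Markov property now gives
$$\pi_\kappa\int_{\kappa^2}^{h/3}\frac{\kappa^2}t\,\d t\le c\kappa^2,$$
which proves \eqref{hit}.

By \eqref{dom} and \eqref{hit}, we can choose $\kappa_i>0$ with the following property. The probability that $X^\eta$ is bounded by $\rho'$ and that ${\bf z}$ enters the open set $\bigcup_i\{{\rm dist}(\cdot,M_i)<\kappa_i\}$ during $J$ is at most $\vv/2$. Let $\K$ be the complement of this open set in $\{\max_k|x_k|\le\rho'\}$. \qed

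\subsection{Proof of (iii)}

The coupling below combines a large feedback, as in \cite{HMS}, with a singular drift, as in \cite{W11,WY}. Both act only along the leaves $\{p=\text{const}\}$. We may assume that the first $N$ blocks of $\zeta$ lie in $\K'$.

Choose a product $\mathcal B$ of two closed balls which lies in $\Phi(O)$ and contains $\Phi(\K')$ in its interior. Put $u=v$ if $n=N$ and $u=(v,x_N)$ if $n=N+1$, and let $\hat\Phi=(p,u)$. As long as $(p,v)\in\mathcal B$, the It\^o formula shows that $\hat\Phi(Z)$ is a diffusion with some drift $\beta(p,u,y)$ and covariance $\hat g(p,u,y)$. By $(A1)$, both are bounded and Lipschitz in $(p,u)$, and $\hat g$ is uniformly elliptic, all uniformly in $y$. By \eqref{g}, the $pp$-block of $\hat g$ is $g(p)$.

We extend $\beta$ and $\hat g$ to all $(p,u)$ by composing them with the nearest point projections onto the two balls. This preserves the properties just listed. The block Cholesky factorization gives
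$$\hat g=SS^*,\qquad S=\begin{pmatrix}g(p)^{1/2}&0\\ S_1&S_2\end{pmatrix},$$
where $S$ is bounded, Lipschitz in $(p,u)$, and has a bounded inverse. The extended diffusion and $\hat\Phi(Z)$ have the same law until $(p,v)$ leaves the interior of $\mathcal B$.

For $\lambda\ge1$, let $\lambda(t)=\lambda$ on $[0,h/2)$ and $\lambda(t)=(h-t)^{-1}$ on $[h/2,h)$. Solve
\begin{align*}
\d\Theta&=\beta(\Theta,y)\,\d t+S(\Theta,y)\,\d W,&\Theta(0)&=\hat\Phi(\zeta),\\
\d\Theta'&=\big\{\beta(\Theta,y)+\lambda(t)(\Theta-\Theta')\big\}\d t+S(\Theta',y')\,\d W,&\Theta'(0)&=\hat\Phi(\zeta').
\end{align*}
The first block row of $S$ depends only on $p$, and the initial values of $p$ agree. Hence $\Theta=(p,u)$ and $\Theta'=(p,u')$ have the same $p$-component. The difference $D=u-u'$ satisfies
$$\d D=-\lambda(t)D\,\d t+M\,\d W,$$
where $\|M\|\le c$ throughout, and $\|M\|\le c|D|$ on $[h/2,h)$ because the inputs agree there.

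On $[0,h/2]$ we have $D(t)=\e^{-\lambda t}D(0)+\Xi(t)$, where $\d\Xi=-\lambda\Xi\,\d t+M\,\d W$ and $\Xi(0)=0$. The It\^o formula gives $\E|\Xi(t)|^{2j}\le c_j\lambda^{-j}$ for $j\ge1$. Applying it once more to $|\Xi|^4$, together with the Burkholder inequality, we get
$$\E\sup_{t\le h/2}|\Xi(t)|^4\le c\int_0^{h/2}\E|\Xi|^2\d t+c\Big(\int_0^{h/2}\E|\Xi|^6\d t\Big)^{1/2}\le\frac c\lambda.$$
On $[h/2,h)$ the process $D(t)/(h-t)$ is a martingale, and its coefficient $M/(h-t)$ is at most $c$ times its own norm. By the Doob and Gronwall inequalities,
\begin{equation}\label{D}
\E\sup_{h/2\le t<h}\frac{|D(t)|^2}{(h-t)^2}\le c\,\E|D(h/2)|^2\le c\big(\rho^2\e^{-\lambda h}+\lambda^{-1}\big).
\end{equation}
In particular, $\Theta'$ extends continuously to $t=h$, with $\Theta'(h)=\Theta(h)$.

Choose $\kappa_1\in(0,\kappa]$ so small that, whenever $(p,v)\in\Phi(\K')$ and $|v-v'|\le\kappa_1$, the point $(p,v')$ is interior to $\mathcal B$ and $|\Phi^{-1}(p,v)-\Phi^{-1}(p,v')|\le\kappa$. Then fix $\lambda$ so large that, with probability at least $1-\vv/2$, we have $|\Xi|\le\kappa_1$ on $[0,h/2]$ and $|D|\le\kappa_1$ on $[h/2,h]$.

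The $v$-component of $D(0)$ is zero, and $x_0,\dots,x_{m-1}$ are functions of $p$. So on this event, if $(p,v)$ stays in $\Phi(\K')$, the paths $\hat\Phi^{-1}(\Theta)$ and $\hat\Phi^{-1}(\Theta')$ are matched. Let $\hat\psi$ and $\hat\psi'$ be $\psi\circ\hat\Phi^{-1}$ and $\psi'\circ\hat\Phi^{-1}$ on paths whose $(p,v)$-part stays in the interior of $\mathcal B$, and zero on all other paths. We have shown that
$$Q^y_\zeta(\psi)=\E\hat\psi(\Theta)\le\E\hat\psi'(\Theta')+\vv/2.$$

Finally, $\Theta'$ solves the extended equation with input $y'$, driven by $W+\int_0^\cdot\phi\,\d t$, where
$$\phi=S(\Theta',y')^{-1}\big\{\beta(\Theta,y)-\beta(\Theta',y')+\lambda(t)(\Theta-\Theta')\big\}.$$
By the above estimates, $\E\int_0^h|\phi|^2\d t$ is bounded independently of $\zeta,\zeta',y,y'$. So {\bf (E)} and \eqref{ent} give $\E\hat\psi'(\Theta')\le CQ^{y'}_{\zeta'}(\psi')+\vv/2$ for large $C$. \qed

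\subsection{Proof of Theorem \ref{T1.1}(1)}\label{S2.5}

Let $b=0$, $0\le f\le1$ and $\|\xi\|_\infty,\|\eta\|_\infty\le\rho$, and fix $\vv>0$. None of the constants below depends on $f,\xi,\eta$. On $\R^{Nd}$ we use the norm $\max_k|x_k|$.

\medskip
(a) \emph{Good paths.} Choose $\delta\in(0,r/2]$ with $Nr+2\delta\le T$. Let $\K$ be given by (ii) for
$$J=[(N-1)r+\delta,\ Nr+2\delta].$$
By compactness, there are $\kappa>0$ and finitely many compact sets $\K_i$, each in the domain of a chart, such that every closed ball of radius $4\kappa$ centred in $\K$ lies in some $\K_i$.

For an integer $L$ put $h=2r/L$. Let $\G_0$ be the set of continuous paths on $[\delta,T]$ such that ${\bf z}(t)\in\K$ for $t\in J$, and $|X(t)-X(t')|\le\kappa$ for $|t-t'|\le h$. Since $\sigma$ is bounded, we can fix $L$ so large that $h\le\delta$ and
\begin{equation}\label{G0}
\P(X^\eta\in\G_0)\ge1-2\vv.
\end{equation}
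For $j\le L$, let $\G_j$ be the set of paths at uniform distance at most $j\kappa/L$ from $\G_0$. For a path in $\G_j$ and $[t,t+h]\subset J$, the point ${\bf z}(t)$ is within $\kappa$ of $\K$, and ${\bf z}$ stays within $3\kappa$ of ${\bf z}(t)$ on $[t,t+h]$. So on this interval ${\bf z}$ stays in a set $\K_i$ which can be chosen from ${\bf z}(t)$ alone.

\medskip
(b) \emph{Interpolation between $\eta$ and $\xi$.} Put $s_j=jh/2=jr/L$, and for $0\le j\le L$ define
$$\xi^j(u)=\begin{cases}\xi(u),&u\in[0,s_j)+r\mathbb Z,\\ \eta(u),&\text{otherwise},\end{cases}\qquad u\in[-r_0,0].$$
Then $\xi^0=\eta$ and $\xi^L=\xi$. Set $m_j=\E\big[f(X_T^{\xi^j})1_{\G_j}(X^{\xi^j})\big]$. We claim that for each $j<L$ and $\vv'>0$ there is $C$ with
\begin{equation}\label{step}
m_j\le C\,m_{j+1}+\vv'.
\end{equation}
Composing these $L$ inequalities and using \eqref{G0}, we obtain
$$P_T^0f(\eta)\le m_0+2\vv\le Cm_L+3\vv\le CP^0_Tf(\xi)+3\vv,$$
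which proves \eqref{H}.

\medskip
(c) \emph{Proof of \eqref{step}.} Write $s=s_j$, $X=X^{\xi^j}$ and $X'=X^{\xi^{j+1}}$. We apply Lemma \ref{L2.1} to both processes on $I=[s,s+h]$, with
$$n=N+1\ \text{ if }s<\delta,\qquad n=N\ \text{ if }s\ge\delta.$$
In either case the last arc $I+(n-1)r$ lies in $J$, and the first $N$ blocks of $Z$ are the path ${\bf z}$ on that arc. Let $\tau=s+h+(n-1)r\le T$ be its right end.

The two initial functions differ only on $[s,s+h/2)+r\mathbb Z$. This has three consequences.
\begin{itemize}
\item If $s>0$, then $X=X'$ on $[0,s]$. If $s=0$, then $n=N+1$ and $|X(0)-X'(0)|\le2\rho$. So the starting points $(w,X(s))$ and $(w,X'(s))$ have the same first $N$ blocks.
\item The inputs $y$ and $y'$ agree on $[s+h/2,s+h]$.
\item The kernel $\Lambda$ is the same for $X$ and $X'$.
\end{itemize}
The conditional law of the path on $[\tau,T]$ depends only on its value at $\tau$ and its values at almost every time in $[\tau-r_0,\tau]$. The latter interval consists of the last $m$ arcs, some gaps and, if $n=m$, the interval $[s+h-r,s]$, on which $X=X'$ almost everywhere. So this law is given by a kernel $\Pi$, common to $X$ and $X'$, which involves $Z$ only through its first $m$ blocks.

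Given $\F_s$, $w$ and a path $\omega$ on the arcs, complete $\omega$ to a path on $[0,T]$ using the past, $\Lambda$ and $\Pi$. Let $\psi_w(\omega)\in[0,C_0]$ be the resulting integral of $f(X_T)1_{\G_j}(X)$. Define $\psi'_w$ in the same way, with $X'$ and $\G_{j+1}$. Then
\begin{equation}\label{rep}
m_j=\E\int Q^y_{(w,X(s))}(\psi_w)\,\d w,\qquad m_{j+1}=\E\int Q^{y'}_{(w,X'(s))}(\psi'_w)\,\d w.
\end{equation}

Let $\omega,\omega'$ be matched in the sense of (iii), with $\kappa/L$ in place of $\kappa$. The kernels $\Lambda$ and $\Pi$ are then the same for both, so we may compare the two completions with equal gaps and equal continuation. These differ only on the arcs which carry the blocks $k\ge m$, and not at the right ends of those arcs. The arcs in question lie in $[0,\tau-r_0]\subset[0,T-r_0]$. So the two paths have the same segment at time $T$.

They also differ by at most $\kappa/L$ on $[\delta,T]$. Indeed, the starting points can differ only when $s=0$, and then only in the block carried by $[0,h]\subset[0,\delta]$. Hence if the first path is in $\G_j$, the second is in $\G_{j+1}$. It follows that
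$$\psi_w(\omega)\le\psi'_w(\omega').$$

By (a), the integrand of $m_j$ in \eqref{rep} vanishes unless the first $N$ blocks of $(w,X(s))$ are within $\kappa$ of $\K$. As $n-1\le N$, this confines $w$ to a fixed bounded set. For such $w$, again by (a), $\psi_w$ vanishes on paths whose first $N$ blocks leave a certain $\K_i$. We can therefore apply (iii) to $\psi_w/C_0$ and $\psi'_w/C_0$. Integrating over the bounded set of $w$ and using \eqref{rep}, we obtain \eqref{step}.

\medskip
(d) \emph{Consequences.} Let $b$ be general again. If $P_T(\xi,A)=0$, then \eqref{H} gives $P_T(\eta,A)\le\vv$ for all $\vv>0$. So the transition probabilities are equivalent.

Next, let $|f|\le1$, $\xi\in\C$ and $\vv>0$, and take $C\geq1$ from \eqref{H} with $\rho=\|\xi\|_\infty+1$. Choose a continuous $\tilde f$ with $|\tilde f|\le1$ and $P_T|f-\tilde f|(\xi)\le\vv/C$. Then $P_T|f-\tilde f|\le3\vv$ near $\xi$. Since $P_T\tilde f$ is continuous, $P_Tf$ is continuous at $\xi$. \qed

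\subsection{Proof of Theorem \ref{T1.1}(2)}\label{S2.6}

Now $N$ may be infinite. Since $0<T<Nr$, there are an integer $0\le n<N$ and a non-degenerate closed interval
$$I\subset(T-r,T)\cap((n-1)r,nr).$$
For $t\in I$ put $x_k(t)=X(t-kr)$. The first $n$ blocks, denoted by $Z(t)$, are values of $X$ at positive times. The next $m$ blocks, denoted by $y(t)$, are values of the initial segment.

As $n<N$, there is a least $j$ such that some $H\in\A_j$ is not a function of $z=(x_0,\dots,x_{n-1})$ alone. Either $j=0$, or $H=\Gamma(F,F')$ with $F,F'\in\A_{j-1}$, all of whose members are functions of $z$. In both cases $H$ is a function of $(z,y)$. Fix $k\in[n,n+m)$ and a unit vector $e$ such that $\partial H:=\<e,\nabla_{x_k}H\>\not\equiv0$.

For $\varphi,\chi\in C(I)$, let $[\varphi,\chi]_\nu(t)$ be the sum of the products $\Delta\varphi\,\Delta\chi$ over those intervals of the $\nu$-th dyadic partition of $I$ which lie to the left of $t$. If $[\varphi,\chi]_\nu$ converges uniformly to a $C^1$ function, let $\{\varphi,\chi\}$ be the derivative of the limit. Otherwise put $\{\varphi,\chi\}=0$. This defines a Borel map. For smooth functions $F,F'$ of $z$,
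\begin{equation}\label{QV}
\{F(Z),F'(Z)\}=\Gamma(F,F')(Z,y)\qquad\text{a.s.}
\end{equation}

To see this, we may take $b=0$, by the equivalence of laws. For two coordinates of $Z$, the terms $\Delta Z^i\Delta Z^{i'}-\int G_n^{ii'}\d t$ are martingale differences with variances $O(4^{-\nu})$. For coordinates in different blocks, this is because the two increments belong to disjoint time intervals, and the later one is conditionally centred. The Doob inequality and the Borel--Cantelli lemma give \eqref{QV} for coordinates. The general case follows pathwise from Taylor's formula, as in \cite{F}.

The members of $\A_0$ along $I$ can be read from $X_T$. Applying \eqref{QV} repeatedly, we obtain a Borel map $\mathcal H:\C\to C(I)$ such that, for every initial segment,
\begin{equation}\label{rec}
\mathcal H(X_T)=H(Z,y)\qquad\text{a.s.}
\end{equation}
Let $A$ be the Borel set of those $\zeta\in\C$ for which $\mathcal H(\zeta)$ is H\"older continuous of order $1/3$. The path $Z$ is a.s.\ H\"older continuous of this order. So $P_T1_A(\xi)=1$ for every Lipschitz $\xi$.

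Let $t_*$ be the midpoint of $I$. By analyticity, the Lipschitz $\xi$ for which $\partial H(\cdot,y(t_*))\not\equiv0$ are dense in $\C$. Take such a $\xi$ and put $\eta=\xi+c\chi e$ with $c>0$ small. Here $\chi$ is continuous, supported in $I-kr$, and equal to $|u-(t_*-kr)|^{1/4}$ near $u=t_*-kr$. For the solution started at $\eta$, as $t\to t_*$,
$$H(Z(t),y(t))-H(Z(t_*),y(t_*))=c\,\partial H(Z(t_*),y(t_*))\,|t-t_*|^{1/4}+O(|t-t_*|^{1/3}).$$
By {\bf (G)} and successive conditioning, $Z(t_*)$ has a density (when $n\geq1$). So the first coefficient on the right is a.s.\ non-zero. Thus $P_T1_A(\eta)=0$ for a dense set of $\eta$. \qed

\section{Proofs of Corollary \ref{C1.2} and Proposition \ref{P1.3}}

\begin{proof}[Proof of Corollary \ref{C1.2}]
(1) Let $T>Nr$. By Theorem \ref{T1.1}, $\mu=\mu P_T$ is equivalent to every $P_T(\xi,\cdot)$, which gives a strictly positive kernel. Doob's theorem \cite{KS15} states that a Markov kernel with equivalent transition probabilities has at most one invariant probability measure, and that, if there is one, the iterates converge to it in total variation from every starting point. This gives the uniqueness and the convergence.

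Now take $\vv=1/2$ and $C\ge1$ in \eqref{H}. Considering separately the cases $P_T(\xi,A)\ge1/(2C)$ and $P_T(\xi,A)<1/(2C)$, we find
$$\|P_T(\eta,\cdot)-P_T(\xi,\cdot)\|_{TV}\le1-\frac1{2C},\qquad\|\xi\|_\infty,\|\eta\|_\infty\le\rho.$$
So the sublevel sets of $V$ are small for every $T>Nr$. Harris' theorem \cite[Theorem 1.5]{HMS} then gives $\|P_t(\xi,\cdot)-\mu\|_{TV}\le c'(1+V(\xi))\e^{-\gamma't}$ for some $c',\gamma'>0$.

(2) We keep the notation of Subsection \ref{S2.6}. Start the solution at time $-r_0$ with law $\mu$, so that $X_0$ also has law $\mu$. Now all $n+m$ blocks of $(Z,y)$ are values of $X$ after the starting time. So \eqref{QV} applies to functions of all these blocks, and $(Z,y)(t_*)$ has a density. Together with \eqref{rec}, this gives
$$\{X_0^i(\cdot-kr),\mathcal H(X_T)\}=(a_k\nabla_{x_k}H)^i,\qquad1\le i\le d,$$
where the right side is evaluated along the solution. This vector is a.s.\ non-zero at $t_*$. Hence $(X_0,X_T)$ belongs a.s.\ to
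$$E:=\big\{(\xi,\zeta):\ \{\xi^i(\cdot-kr),\mathcal H(\zeta)\}\not\equiv0\text{ for some }i\big\}.$$

On the other hand, $\mu$ is absolutely continuous w.r.t.\ the law of a driftless solution $M$ on $[-r_0,0]$. For each fixed $\chi\in C(I)$ and $t\in I$,
$$\E\big|[M^i(\cdot-kr),\chi]_\nu(t)\big|^2\le K|I|\max|\Delta\chi|^2\to0\qquad\text{as }\nu\to\infty.$$
So for each fixed $\zeta$ we have $(\xi,\zeta)\notin E$ for $\mu$-a.e.\ $\xi$, and therefore $(\mu\times\mu)(E)=0$. Thus, for $\mu$-a.e.\ $\xi$, the section $\{\zeta:(\xi,\zeta)\in E\}$ has full measure under $P_T(\xi,\cdot)$ and zero measure under $\mu$.

The last assertions of the corollary follow from (1) and (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1.3}]
(1) Necessity is clear. For sufficiency, let $q_j$ be the maximal rank of the differentials of the members of $\A_j$. Then $q_0=md$ and $q_{(k-m)d+1}\le kd$, so $q_j=q_{j+1}=:q$ for some $j\le(k-m)d$. Choose $F=(F_1,\dots,F_q)$ from $\A_j$, with differentials independent at some point. Near this point, every member of $\A_{j+1}$ is an analytic function of $F$. By the chain rule
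\begin{equation}\label{chain}
\Gamma(\varphi(F),\chi(F))=\sum_{i,l}\partial_i\varphi(F)\,\partial_l\chi(F)\,\Gamma(F_i,F_l),
\end{equation}
the analytic functions of $F$ are closed under $\Gamma$. So they include all of $\A$. Thus every member of $\A$ is independent of $x_k,x_{k+1},\dots$ on an open set, and hence everywhere.

(2) Let $x_k$ be the last variable on which $F\in\A$ depends. By \eqref{1.2},
$$\frac{\partial\,\Gamma(F,F)}{\partial x_{k+\ell}^i}=\Big\<\frac{\partial a}{\partial x_\ell^i}(x_k,\dots,x_{k+m})\nabla_{x_k}F,\ \nabla_{x_k}F\Big\>.$$
The hypothesis holds on an open set, and $\nabla_{x_k}F\ne0$ on a dense set. So $\Gamma(F,F)$ depends on $x_{k+\ell}$. Iterating, we get $N=\infty$.
\end{proof}

\begin{proof}[Verification of the examples]
In Example 1 we have $\Gamma(|x_1|^2,|x_1|^2)=4|x_1|^2$. By \eqref{chain}, the smooth functions of $(x_0,|x_1|^2)$ are closed under $\Gamma$. Since $a$ depends on $x_1$, we get $N=2$. Here the leaves are circles in the variable $x_1$, and they degenerate on the set $\{x_1=0\}$ of codimension two.

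In Example 2,
\begin{gather*}
\Gamma(v_0,v_0)=2+\sin u_1,\qquad\Gamma(u_k,u_k)=2+\sin(v_k+w_{k+1}),\qquad\Gamma(w_k,w_k)=2-\theta\sin u_k,\\
\Gamma(v_k+w_{k+1},v_k+w_{k+1})=4+(1-\theta)\sin u_{k+1}.
\end{gather*}
For $\theta=1$, the smooth functions of $(x_0,u_1,w_1,v_1+w_2)$ are thus closed under $\Gamma$. As $\Gamma(2+\sin u_1,2+\sin u_1)$ depends on $w_2$, we get $N=3$.

Let $\theta\ne1$ and suppose that $N<\infty$. Take $F_1,\dots,F_q\in\A$ of maximal rank. At a generic point, the germs of analytic functions of $F_1,\dots,F_q$ contain $\A$ and are closed under $\Gamma$. By the formulas above, and local inversion of the sine, they contain in turn $u_1,\ v_1+w_2,\ u_2,\ v_2+w_3,\dots,u_N$. This is a contradiction.
\end{proof}

\section{The log-Harnack inequality}

When finite depth comes from a triangular structure, no folding is needed, and the coupling of \cite{WY} can be applied to one group of coordinates after another. This gives a quantitative inequality, without analyticity and for arbitrary delays. Consider
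$$\d X(t)=b(X_t)\,\d t+\sigma(X_t)\,\d B(t)$$
on $\R^d=\R^{d_1}\times\dots\times\R^{d_l}$, with $\sigma:\C\to\R^d\otimes\R^d$. The superscript $(i)$ denotes the $i$-th group of coordinates, or of rows.

\begin{thm}\label{T4.1} Suppose that $\|\sigma^{-1}\|\le K$, that
$$|b(\xi)-b(\eta)|+\|\sigma(\xi)-\sigma(\eta)\|_{HS}\le K\|\xi-\eta\|_\infty,\qquad\xi,\eta\in\C,$$
and that $\sigma^{(i)}(\xi)$ is determined by $\xi^{(1)},\dots,\xi^{(i-1)}$ and $\xi^{(i)}(0)$. Then for $T>lr_0$ there is a constant $C$, depending only on $K,l,r_0,T$, such that
$$P_T\log f(\eta)\le\log P_Tf(\xi)+C\|\xi-\eta\|_\infty^2,\qquad 1\le f\in\B_b(\C),\ \ \xi,\eta\in\C.$$
\end{thm}

\begin{proof} Put $h=T/l-r_0$, $s_i=(i-1)(r_0+h)$ and $t_i=s_i+h$. Let $X$ start at $\eta$, and let $Y$, started at $\xi$, solve
$$\d Y(t)=\{b(X_t)+\phi(t)\}\d t+\sigma(Y_t)\,\d B(t),\qquad\phi^{(i)}(t)=1_{[s_i,t_i)}(t)\,\frac{D^{(i)}(t)}{t_i-t},$$
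where $D=X-Y$. We solve this system for $i=1,\dots,l$ in turn, and show at the same time that $D^{(i)}=0$ on $[t_i,\infty)$.

Suppose that this is known for the groups before $i$. The segments of those groups then agree from time $s_i$ on, so that
$$\|\sigma^{(i)}(X_t)-\sigma^{(i)}(Y_t)\|_{HS}\le K|D^{(i)}(t)|,\qquad t\ge s_i.$$
As in \eqref{D}, $\phi^{(i)}$ is a martingale on $[s_i,t_i)$, and
$$\E\sup_{[s_i,t_i)}|\phi^{(i)}|^2\le4\e^{K^2h}h^{-2}\,\E|D^{(i)}(s_i)|^2.$$
Hence $D^{(i)}(t)\to0$ as $t\uparrow t_i$, and by uniqueness $D^{(i)}$ remains zero afterwards.

On $[0,s_i]$, $D^{(i)}$ is a martingale whose coefficient is at most $K\|(D_t^{(1)},\dots,D_t^{(i)})\|_\infty$ in Hilbert--Schmidt norm. The Doob and Gronwall inequalities therefore give, by induction on $i$,
$$\E\sup_{t\le T}\|D_t\|_\infty^2+\E\int_0^T|\phi|^2\d t\le c(K,l,r_0,T)\,\|\xi-\eta\|_\infty^2.$$

Since $t_l=T-r_0$, we have $X_T=Y_T$. Moreover, $Y$ solves the original equation driven by
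$$B+\int_0^\cdot\sigma(Y_t)^{-1}\{b(X_t)-b(Y_t)+\phi(t)\}\,\d t.$$
So {\bf (E)} gives ${\rm Ent}(P_T(\eta,\cdot)\,|\,P_T(\xi,\cdot))\le C\|\xi-\eta\|_\infty^2$. The assertion follows from the Young inequality for the entropy.
\end{proof}

The time $lr_0$ cannot be lowered. Indeed, for $l=d$, $m=1$ and
$$a={\rm diag}(1,\ 2+\sin x_1^1,\ \dots,\ 2+\sin x_1^{d-1})$$
we have $N=d$. By Theorem \ref{T1.1}(2), the inequality then fails for every $T<lr_0$.

\end{document}
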